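\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\Pic}{\mathit{Pic}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcounter{sect}
\newcounter{app}
\renewcommand{\theapp}{\Alph{app}}
\newcommand{\sect}[2]{\refstepcounter{sect}\label{#2}\paragraph{\thesect. #1}}
\newcommand{\app}[2]{\refstepcounter{app}\label{#2}\paragraph{\theapp. #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textsc{Inverting the GK action-angle map by residues.}}
\vspace{8mm}

The action-angle map of Goncharov and Kenyon \cite{GK} turns a collection of numbers on the faces of a minimal bipartite graph on a torus into a planar curve with a line bundle. Fock \cite[Theorem 1]{F} showed that an explicit product of theta functions inverts this map. In this note we give a simpler proof of his theorem. It uses the Riemann--Roch theorem, the residue theorem and Euler's formula. Theta functions serve only to write down the answer.

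We attach to every edge a 1-form on the curve with two simple poles, and take as the weight of the edge the factor which makes the residues equal to $\pm1$. These forms make up a conserved flow on the graph, whose homology class turns out to be $(-d\mu/\mu,\,d\lambda/\lambda)$. The main point is that this class vanishes nowhere. This one fact forces the rank of the Dirac operator to drop along the curve, and it also determines the kernel bundle. A count of degrees then gives the determinant.

The proof in \cite{F} uses a configuration of flags and a many-term Fay identity to produce a vector in the kernel. To conclude from there, one has to know that the determinant is a nonzero polynomial with the right Newton polygon, which rests on the combinatorics of perfect matchings \cite[Theorem 3.12]{GK}. One also has to know that the vector has no zeroes, which is not discussed in \cite{F}. For M-curves the curve and the divisor are identified in \cite{BCT}, building on \cite{GK} and on the theory of Harnack curves \cite{KO}. A different, rational, formula for the inverse is proved in \cite{GGK} by means of toric stacks. None of these results is needed below.

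Several ideas are borrowed. The sections $\psi_w$ are Fock's, and the products $\phi_b\psi_w$ are the forms $g_{b,w}$ of \cite{BCT}. Lemma \ref{l:flow} is known from these two papers, and its proof by cancellation of poles is Krichever's argument, applied to dimers in \cite{BBS}. Flows made of a left and a right null vector appear in \cite{KS}, and the pairing of such vectors through the derivative of the matrix is familiar from determinantal representations of plane curves \cite{BV}. The bound on the poles of the matrix entries is an elementary version of the extension of the operator to infinity in \cite{GGK}. Once the spectral curve is known, Lemma \ref{l:class} also follows from the expression of $g_{b,w}$ through the adjugate matrix (\cite{BCT}, see also \cite[(5.25)]{BB}). Our contribution is to prove this lemma first, directly, and to deduce the theorem from it.

The first two sections fix the notation. The appendix lists the classical properties of theta functions that we use and disposes of two degenerate configurations in the graph.

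\sect{Dirac operator and spectral curve.}{s:dirac}
Let $\Gamma$ be a bipartite graph on a torus $T$, with no vertices of valence one, whose faces are discs. We write $B$, $W$, $F$ for the sets of black vertices, white vertices and faces, and suppose that $|B|=|W|$. The valence of a vertex $v$ is $l(v)$, and the number of sides of a face $i$ is $l(i)$.

A \textit{connection} is a collection of nonzero numbers $A_e$ on the edges. Number the sides of a face $i$ counterclockwise as $e_1,\ldots,e_{l(i)}$, with $e_1$ running from black to white. The \textit{monodromy} around $i$ is $x_i=\prod_kA_{e_k}^{(-1)^k}$, and $\bx=\{x_i\}$ is a point of the algebraic torus $\mathcal{X}^1_\Gamma=\{\prod_ix_i=1\}$. We fix \textit{Kasteleyn signs}, that is, a connection $K_e=\pm1$ with monodromies $(-1)^{l(i)/2+1}$.

Identify $H_1(T,\mathbb{Z})$ with $\mathbb{Z}^2$, with intersection form $\langle(m,n),(m',n')\rangle=mn'-nm'$, and put $\bl^{\bh}=\lambda^m\mu^n$ for $\bh=(m,n)$. Let $\tilde\Gamma$ be the preimage of $\Gamma$ in the universal cover of $T$. Choose a lift of every vertex and denote it by the same letter. An edge $e$ from $b$ to $w$ then lifts to an edge from $b$ to a translate $w+\bh_e$. The \textit{Dirac operator} is the matrix
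$$\fD_{bw}(\lambda,\mu)=\sum_{e:\,b\to w}K_eA_e\bl^{\bh_e}.$$
The \textit{spectral curve} $\Sigma(\bx)$ is the compactification of the curve $\det\fD=0$ in $(\mathbb{C}^\times)^2$. Passing to another connection with the same monodromies rescales the rows, the columns and the variables $\lambda,\mu$, so the curve is defined by $\bx$ up to a shift.

\sect{Zig-zag loops and points at infinity.}{s:zigzag}
A \textit{zig-zag loop} takes the sharpest right turn at white vertices and the sharpest left turn at black ones. Let $Z$ be the set of these loops. An edge $e$ is traversed from black to white by a loop $\alpha_e^+$ and backwards by a loop $\alpha_e^-$. We suppose that $\alpha_e^+\neq\alpha_e^-$. This is needed for Fock's weights to be nonzero, and appendix \ref{a:degenerate} shows that it follows from our other assumptions. Each passage of a loop through a vertex $v$ uses one edge in each direction. Hence in $\mathbb{Z}^Z$
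\begin{equation}\label{corners}
\sum_{e\ni v}\alpha_e^+=\sum_{e\ni v}\alpha_e^-=:\bc(v),\qquad \deg\bc(v)=l(v).
\end{equation}
The homology class of a loop $\alpha$ is
\begin{equation}\label{class}
\bh_\alpha=\sum_{\alpha_e^+=\alpha}\bh_e-\sum_{\alpha_e^-=\alpha}\bh_e .
\end{equation}
These classes add up to zero, so they can be arranged as the boundary segments of a convex polygon $\Delta$, in such a way that $\langle\cdot,\bh_\alpha\rangle$ attains its minimum over $\Delta$ on the segment $\bh_\alpha$. As in \cite{F}, we take $\Gamma$ to be \textit{simple}, which means that all $\bh_\alpha$ are primitive, and \textit{minimal}, which means that $|F|=2S$, where $S$ is the area of $\Delta$. By Euler's formula $\Gamma$ has $2|B|+|F|$ edges, so minimality reads
\begin{equation}\label{euler}
\sum_{b\in B}(l(b)-2)=2S.
\end{equation}

Fock's \textit{discrete Abel map} $\bd$ sends a face or a vertex of $\tilde\Gamma$ to the element of $\mathbb{Z}^Z$ counting, with signs, the zig-zag loops crossed on the way from a base face. It is fixed up to adding a constant of degree $0$, and has degree $0$ on faces, $1$ on black vertices and $-1$ on white ones. If $i^+$ and $i^-$ are the faces to the left and to the right of an edge $e$ of $\tilde\Gamma$ going from $b$ to $w$, then
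\begin{equation}\label{abel}
\bd(i^\pm)=\bd(b)-\alpha_e^\pm=\bd(w)+\alpha_e^\mp .
\end{equation}
Translation by $\bh$ adds $\sum_\alpha\langle\bh,\bh_\alpha\rangle\alpha$ to $\bd$.

Let $P$ be an irreducible Laurent polynomial with Newton polygon $\Delta$. Suppose that the curve $\Sigma_0=\{P=0\}\subset(\mathbb{C}^\times)^2$ is smooth and that the polynomials carried by the sides of $\Delta$ have simple roots. The compactification $\Sigma$ of $\Sigma_0$ is a smooth curve, of genus $g$ say, with one point at infinity for each of these roots. We label these points by the loops belonging to the corresponding side, so that the order of $\bl^{\bh}$ at $\alpha$ is $\langle\bh,\bh_\alpha\rangle$. The values of $\bd$ become divisors on $\Sigma$, and
\begin{equation}\label{period}
\bd(v+\bh)=\bd(v)+(\bl^{\bh}).
\end{equation}

When $\Sigma(\bx)=\Sigma$, the kernel of $\fD$ in $\mathbb{C}^W$ over $\Sigma_0$ extends by continuity to a line subbundle of $\bigoplus_w\mathcal{O}(-\bd(w))$. Its dual is denoted by $\cL(\bx)$. The twist by $\bd(w)$, which is implicit in the proof in \cite{F}, makes the extension independent of the chosen lifts. The \textit{action-angle map} is $\bx\mapsto(\Sigma(\bx),\cL(\bx))$.

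\sect{Connection defined by residues.}{s:residues}
Let $\cL\in\Pic^{g-1}(\Sigma)$, and put $\cL'=\Omega^1_\Sigma\otimes\cL^*$. Write $\cL=q-t$, where $q$ is a spin structure and $t\in\Pic^0(\Sigma)$. The only condition we put on $\cL$ is that $\theta_q(t+\bd(i))\neq0$ for all faces $i$. By Riemann's theorem (appendix \ref{a:theta}) and Riemann--Roch, this says that
\begin{equation}\label{vanish}
H^0\bigl(\cL(-\bd(i))\bigr)=0,\qquad H^0\bigl(\cL'(\bd(i))\bigr)=0 .
\end{equation}

Every line bundle of degree $g$ has a nonzero section. So for the vertices of $\tilde\Gamma$ there are nonzero meromorphic sections $\psi_w$ of $\cL$ and $\phi_b$ of $\cL'$ with
\begin{equation}\label{sections}
(\psi_w)\geqslant\bd(w),\qquad(\phi_b)\geqslant-\bd(b).
\end{equation}
By (\ref{period}) we can take $\psi_{w+\bh}=\bl^{\bh}\psi_w$ and $\phi_{b+\bh}=\bl^{-\bh}\phi_b$. \textit{At a point $\alpha$ whose loop passes through the vertex, the inequality (\ref{sections}) is an equality}: otherwise, by (\ref{abel}), the section would belong to one of the spaces (\ref{vanish}). In particular the sections are unique up to constant factors.

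For an edge $e$ of $\tilde\Gamma$ from $b$ to $w$, the product $\phi_b\psi_w$ is therefore a 1-form with exactly two poles, both simple, at $\alpha_e^+$ and $\alpha_e^-$. Its two residues are opposite. Define $D_e\in\mathbb{C}^\times$ by the condition that
\begin{equation}\label{omega}
\omega_e=D_e\,\phi_b\psi_w\quad\text{has residue $\pm1$ at $\alpha_e^\pm$.}
\end{equation}
Both $D_e$ and $\omega_e$ are invariant under translations. Thus $A_e=K_eD_e$ is a connection on $\Gamma$, and its monodromies form a point $\bx\in\mathcal{X}^1_\Gamma$.

Let us compute this point. Let $E$ be the prime form and $E_{\bd}(z)=\prod_\alpha E(z,\alpha)^{d_\alpha}$. Up to constant factors (appendix \ref{a:theta}),
\begin{equation}\label{explicit}
\psi_w=\theta_q(t+\bd(w)+z)E_{\bd(w)}(z),\qquad
\phi_b=\theta_q(t+\bd(b)-z)E_{-\bd(b)}(z).
\end{equation}
In the product $\phi_b\psi_w$ the prime forms reduce to $1/\bigl(E(z,\alpha_e^+)E(z,\alpha_e^-)\bigr)$. Taking the residue at $\alpha_e^+$ and using (\ref{abel}), we find Fock's weight
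$$D_e=\frac{E(\alpha_e^+,\alpha_e^-)}{\theta_q(t+\bd(i^+))\,\theta_q(t+\bd(i^-))},$$
up to constants attached to the ends of $e$. Substitute $E(z,y)=\theta_{q'}(z-y)/\bigl(\sigma(z)\sigma(y)\bigr)$, where $q'$ is an odd spin structure. In the alternating product around a face $i$ of $\tilde\Gamma$, the constants, the factors $\sigma$ and the factors $\theta_q(t+\bd(i))$ cancel between consecutive sides. Let $j_k$ be the face across $e_k$, and put $\varepsilon_{ij}=\sum_{k:\,j_k=j}(-1)^k$. Then
\begin{equation}\label{x}
\begin{aligned}
x_i&=(-1)^{l(i)/2+1}\prod_k\left(\frac{\theta_{q'}(\alpha_{e_k}^+-\alpha_{e_k}^-)}{\theta_q(t+\bd(j_k))}\right)^{(-1)^k}\\
&=-\prod_j\left(\frac{\theta_{q'}(\bd(j)-\bd(i))}{\theta_q(t+\bd(j))}\right)^{\varepsilon_{ij}},
\end{aligned}
\end{equation}
because $\bd(j_k)-\bd(i)=(-1)^{k+1}(\alpha_{e_k}^+-\alpha_{e_k}^-)$ and $\theta_{q'}$ is odd. This is formula (6) of \cite{F}. There the sign of the first line is printed in front of the product of the second, which has to be corrected when $l(i)\equiv2\pmod 4$; see section \ref{s:example}.

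\begin{theorem}[Fock]
Let $\Gamma$ and $\Sigma$ be as in sections \ref{s:dirac} and \ref{s:zigzag}, and let $\cL=q-t$ be any line bundle of degree $g-1$ for which the numbers $\theta_q(t+\bd(j))$ are nonzero. Then (\ref{x}) defines a point $\bx\in\mathcal{X}^1_\Gamma$, and the action-angle map sends it to $(\Sigma,\cL)$.
\end{theorem}

We have already seen that $\bx\in\mathcal{X}^1_\Gamma$. Consider the matrix $\fD_{bw}=\sum_{e:\,b\to w}D_e\bl^{\bh_e}$, the column $\psi=(\psi_w)_{w\in W}$ and the row $\phi=(\phi_b)_{b\in B}$. Two things remain to be shown:
\begin{enumerate}
\item $\det\fD$ is equal to $P$ times a nonzero monomial;
\item $\psi$ maps $\cL^*$ isomorphically onto the kernel bundle of $\fD$.
\end{enumerate}

\sect{The flow and its homology class.}{s:flow}
In this notation $\omega_e=\phi_bD_e\bl^{\bh_e}\psi_w$ for an edge of $\Gamma$ from $b$ to $w$. We regard $\omega_e$ as a flow along this edge.

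\begin{lemma}\label{l:flow}
For every vertex $v$ one has $\sum_{e\ni v}\omega_e=0$. Equivalently, $\fD\psi=0$ and $\phi\fD=0$ on $\Sigma_0$.
\end{lemma}

\noindent\textit{Proof:} By (\ref{corners}) the residues cancel, so the sum is holomorphic. For a black vertex $b$ it equals $\phi_bs$, where $s=\sum D_e\psi_w$ is a sum over the edges of $\tilde\Gamma$ at $b$. At the points $\alpha$ whose loops pass through $b$ we know the exact order of $\phi_b$, and so $(s)\geqslant\bd(b)$ there. At all other points this inequality holds for each term of $s$, by (\ref{abel}). Thus $(s)\geqslant\bd(b)\geqslant\bd(i)$ for an adjacent face $i$, and $s=0$ by (\ref{vanish}). For a white vertex exchange the roles of $\phi$ and $\psi$.\hfill$\square$

\medskip
The homology class of the flow is the pair of 1-forms
\begin{equation}\label{eta}
\eta=(\eta_1,\eta_2)=\sum_e\bh_e\,\omega_e=\bigl(\phi\,(\lambda\partial_\lambda\fD)\,\psi,\ \phi\,(\mu\partial_\mu\fD)\,\psi\bigr).
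\end{equation}

\begin{lemma}\label{l:class}
One has $\eta=(-d\mu/\mu,\,d\lambda/\lambda)$. In particular $\eta$ vanishes at no point of $\Sigma_0$.
\end{lemma}

\noindent\textit{Proof:} Call the right hand side $\xi$. It has no zeroes on $\Sigma_0$, since this curve is smooth. Differentiate $\fD\psi=0$ along the curve, in a local trivialization of $\cL$, and multiply by $\phi$. As $\phi\fD=0$, we get $\eta_1\,d\lambda/\lambda+\eta_2\,d\mu/\mu=0$. So $\eta=f\xi$ for a meromorphic function $f$ without poles on $\Sigma_0$. At a point $\alpha$ at infinity both $\eta$ and $\xi$ have a simple pole with residue $\bh_\alpha\neq0$: for $\eta$ this is (\ref{class}), and for $\xi$ it holds because $\bl^{\bh}$ has order $\langle\bh,\bh_\alpha\rangle$. Hence $f$ is holomorphic on $\Sigma$ and $f(\alpha)=1$, so $f=1$.\hfill$\square$

\sect{Determinant and kernel.}{s:det}
Let $r$ be the rank of $\fD$ at a generic point of $(\mathbb{C}^\times)^2$. We claim that the rank at any point $p\in\Sigma_0$ is smaller. If not, the kernels of $\fD$ form a vector bundle over a neighborhood of $p$ in $(\mathbb{C}^\times)^2$, and $\psi(p)$ extends to a holomorphic solution $u(\lambda,\mu)$ of $\fD u=0$. Differentiating this equation in $\lambda$ and in $\mu$ and multiplying by $\phi(p)$ gives $\eta(p)=0$, contrary to Lemma \ref{l:class}. Therefore \textit{$P$ divides every $r\times r$ minor of $\fD$}.

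Define the degree of a nonzero Laurent polynomial $Q$ by
$$\delta(Q)=-\sum_{\alpha\in Z}\min_{\bh}\,\langle\bh,\bh_\alpha\rangle,$$
where $\bh$ runs over the exponents of $Q$. It is additive under multiplication. It vanishes on monomials, because $\sum\bh_\alpha=0$, so in computing it we may assume that $0$ is an exponent. Then every $\alpha$ contributes a nonnegative amount. If there is a second exponent $\bh$, some $\langle\bh,\bh_\alpha\rangle$ is negative and $\delta(Q)>0$. For $Q=P$ the contribution of $\alpha$ is twice the area of the triangle with apex $0$ and base the segment $\bh_\alpha$. So $\delta(P)=2S$.

Now let $Q$ be a nonzero $r\times r$ minor, with rows $B'$ and columns $W'$. For an edge $e$ from $b$ to $w$, formulas (\ref{period}), (\ref{abel}) and (\ref{corners}) give
$$(\bl^{\bh_e})=\bd(b)-\bd(w)-\alpha_e^+-\alpha_e^-\geqslant\bd(b)-\bd(w)-\bc(b).$$
The divisors of all monomials of $Q$ are thus bounded below by one and the same divisor $\sum_{B'}(\bd(b)-\bc(b))-\sum_{W'}\bd(w)$, of degree $-\sum_{B'}(l(b)-2)$. Together with (\ref{euler}) this yields
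\begin{equation}\label{count}
2S=\delta(P)\leqslant\delta(Q)\leqslant\sum_{b\in B'}(l(b)-2)\leqslant\sum_{b\in B}(l(b)-2)=2S .
\end{equation}
Hence $Q/P$ is a monomial, and $B'$ contains all black vertices of valence at least three. If there are black vertices of valence two, their rows are linearly independent (appendix \ref{a:degenerate}), so we can choose $B'$ to contain them as well. Then $B'=B$ and $Q=\det\fD$. This proves the first assertion.

Since $dP\neq0$ on $\Sigma_0$, at each point of $\Sigma_0$ some minor of $\fD$ of size $|B|-1$ is nonzero, and the kernel is a line. By Lemma \ref{l:flow} the map $\psi\colon\cL^*\to\bigoplus_w\mathcal{O}(-\bd(w))$ takes values in the kernel bundle. It has no zeroes on $\Sigma_0$, since by (\ref{eta}) a zero of $\psi$ would be a zero of $\eta$. It has no zero at a point $\alpha$ at infinity, since (\ref{sections}) is an equality there for any white vertex on the loop $\alpha$. This proves the second assertion and the theorem.\hfill$\square$

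\medskip
In the same way $\phi$ identifies the dual of $\cL'=q+t$ with the kernel of the transposed matrix, extended inside $\bigoplus_b\mathcal{O}(\bd(b))$. So if one prefers to take the kernel in $\mathbb{C}^B$, the theorem holds with $q+t$ in place of $q-t$.

The labeling of the points at infinity is also recovered from the connection. Along a loop $\alpha$ of length $2k$, the alternating product $\prod\omega_e^{\pm1}$ is the function $\bl^{\bh_\alpha}\prod D_e^{\pm1}$. By (\ref{omega}) its value at $\alpha$ is $(-1)^k$. This determines the root of the side polynomial that carries the label $\alpha$.

\sect{Example.}{s:example}
Take the hexagonal graph with two vertices, one face and three edges $e=0,1,2$, with $\bh_e=(0,0),(1,0),(0,1)$. Let $P=1+\lambda+\mu$. The two lemmas give $\omega_1=-d\mu/\mu$, $\omega_2=d\lambda/\lambda$ and $\omega_0=-\omega_1-\omega_2$, that is,
$$(\omega_0,\omega_1,\omega_2)=(1,\lambda,\mu)\,\frac{d\lambda}{\lambda\mu}.$$
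So $D_0=D_1=D_2$, and $\fD$ is a multiple of $P$. Here $g=0$, $\theta_q=1$ and $\theta_{q'}(u)=u$. If $a,b,c$ are the coordinates of the three points at infinity, the second line of (\ref{x}) reads
$$x=-\frac{(a-b)(b-c)(c-a)}{(b-a)(c-b)(a-c)}=1,$$
as it must for a graph with one face. The sign $(-1)^{l(i)/2+1}$ in front of this product would give $-1$.

\vspace{8mm}
\noindent\textbf{\large Appendix}

\app{Theta functions and the prime form.}{a:theta}
Write $\Pic^0(\Sigma)=\mathbb{C}^g/(\mathbb{Z}^g+\tau\mathbb{Z}^g)$. Fix a lift of $t$ to $\mathbb{C}^g$, lifts of the points at infinity to the universal cover of $\Sigma$, and local coordinates at these points. The following facts are classical \cite{Fay,M}.
\begin{enumerate}
\item (Riemann's theorem.) The function $\theta_q$ is even or odd, and $\theta_q(u)=0$ if and only if the class $q-u$ is effective. For $y$ of degree one, the function $z\mapsto\theta_q(z-y)$ either vanishes identically or has a divisor of class $q+y$.
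\item The prime form $E(z,y)$ is holomorphic on the universal cover, of weight $-1/2$ in each variable. It vanishes only when $z$ and $y$ have the same image in $\Sigma$, and near the diagonal $E(z,y)\sim(z-y)/\sqrt{dz\,dy}$. For a nonsingular odd spin structure $q'$ it equals $\theta_{q'}(z-y)/\bigl(\sigma(z)\sigma(y)\bigr)$, where $\sigma$ is a holomorphic section of $q'$.
\item When $z$ goes around a cycle with period $k+\tau m$, each of $\theta_q(z-y)$ and $E(z,y)$ is multiplied by $\exp\bigl(-\pi\mathrm{i}\,m\cdot\tau m-2\pi\mathrm{i}\,m\cdot(z-y)\bigr)$ and by a sign independent of $y$.
\end{enumerate}
If $\sigma$ happens to vanish at a point at infinity, the numerators in (\ref{x}) are to be read as the corresponding prime forms.

We can now justify (\ref{explicit}). Since $\deg\bd(w)=-1$ and $\deg\bd(b)=1$, the two expressions are half-differentials. By the third fact their multipliers are $\pm e^{-2\pi\mathrm{i}\,m\cdot t}$ and $\pm e^{2\pi\mathrm{i}\,m\cdot t}$, with the same sign, whatever the vertices. So they are sections of two fixed bundles whose product is $\Omega^1_\Sigma$. They are not zero, since for a loop $\alpha$ through the vertex the theta factor takes a value $\theta_q(t+\bd(i))$ at $z=\alpha$. By Riemann's theorem the first bundle is $(q-t-\bd(w))+\bd(w)=\cL$, and so the second is $\cL'$. Both expressions satisfy (\ref{sections}), which determines them up to constant factors.

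\app{Two degenerate configurations.}{a:degenerate}
\textit{The rows of the black vertices of valence two are independent.} It is enough to show that the edges at these vertices form a forest. Indeed, any nonempty set of such rows then has a column with exactly one nonzero entry, given by a leaf.

Suppose that these edges contain a simple cycle. By (\ref{abel}) the two neighbors of a vertex of valence two in $\tilde\Gamma$ have the same value of $\bd$. So by (\ref{period}) the cycle is homologous to zero, and it bounds a disc. Consecutive corners of a zig-zag loop lie on opposite sides of the edge joining them. The loop through the outer corner at a black vertex of the cycle therefore meets the cycle only in outer corners at black vertices and inner corners at white ones. It never leaves the closed disc, so its class is zero. This is impossible in a simple graph.

\medskip
\textit{The condition $\alpha_e^+\neq\alpha_e^-$ follows from the other hypotheses of the theorem.} Call an edge bad if $\alpha_e^+=\alpha_e^-$, and put $D_e=0$ and $\omega_e=0$ on bad edges. The two lemmas and the divisibility of the minors by $P$ keep their proofs. The equality of the two sums in (\ref{corners}) remains true when bad edges are omitted, so in the bound for $\delta(Q)$ in (\ref{count}) we may replace $l(b)$ by the number of good edges at $b$. Since all the inequalities must be equalities, no black vertex of valence at least three has a bad edge. Counting by columns gives the same for white vertices.

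Both ends of a bad edge thus have valence two. The two edges at such a vertex carry the same pair of loops, so the adjacent edges are bad too. As $\Gamma$ is connected, all its vertices would have valence two, and (\ref{euler}) would give $|F|=0$. Hence there are no bad edges.

\end{document}
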